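\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathabx}
\usepackage[a4paper,left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{tikz}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\RNF}{\mathbf{RNF}}
\newcommand{\uparc}[2]{\langle #1,#2\rangle^{\uparrow}}
\newcommand{\lowarc}[2]{\langle #1,#2\rangle^{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof that the Relaxation Normal Form of Braids is Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

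\maketitle

\begin{abstract}
The relaxation normal form of a braid records the moves by which its lamination is
untangled, starting each time from the rightmost bigon. Jug\'e proved that this normal
form is regular and prefix-closed, and constructed a deterministic automaton for it.
We give a short proof of these results. We label each point where the lamination meets
the real axis by a triple of indices, and show that appending a letter to a normal word,
when the result is normal, acts on the labels by a substitution with three rules.
The set of labels in use is therefore the state of an explicit automaton.
\end{abstract}

\section{Introduction}

An element of the braid group $B_n$ can be given by a word in the Artin generators
$\sigma_1^{\pm1},\ldots,\sigma_{n-1}^{\pm1}$, or by the way in which it deforms a family
of curves in a punctured disk. Both descriptions lead to \emph{normal forms}, that is, to
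rules that select one word for each braid. A normal form is \emph{regular} when the
selected words are those accepted by a finite automaton. On the algebraic side, the
Garside normal form is regular~\cite{Epstein}, and so are the alternating and rotating
normal forms (see~\cite{Fromentin,JugeRoupin}).

On the geometric side, one moves punctures so as to simplify the curves, and writes down
the moves. Such \emph{relaxation algorithms} were studied by Fenn, Greene, Rolfsen, Rourke
and Wiest~\cite{FGRRW}, by Wiest~\cite{Wiest}, and by Dynnikov and Wiest~\cite{DW}.
Bressaud~\cite{Bressaud} obtained a regular normal form from another action on curves.
We are concerned with the right-relaxation algorithm, considered by Caruso~\cite{Caruso},
whose output is called the \emph{relaxation normal form}. Jug\'e~\cite{Juge} proved that
this normal form is regular for every $n$.

Jug\'e's automaton stores information on the four arcs adjacent to each puncture. Which
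arcs are adjacent to a puncture changes when a letter is read. To find the new ones, he
bounds the degrees in a planar map dual to the lamination, and then goes through a long
list of cases~\cite[Section~3.3]{Juge}.

The proof below needs neither step. We give a \emph{type} to every point where the curves
meet the real axis, and remember only which types occur. As a normal word is read, these
points neither move nor disappear. The type of a point describes only arcs that arrive
from its left, and with this choice each type evolves independently of all the others.
The whole transition function is the single formula~\eqref{eq:substitution}.

The types and their substitution rule are the contribution of this paper. Several other
ideas come from earlier work. The surgery on curves of Figure~\ref{fig:fingers}, and the
observation that no arc starts to the right of the rightmost bigon, are
in~\cite[Sections~3.1 and~3.2]{Juge}; one direction of the surgery already appears in the
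termination proof of~\cite{Wiest}. Our admissibility conditions are the counterpart of
Jug\'e's five conditions for extending a normal word, and his \emph{extended shadows}
already pair two arcs that share an endpoint. Coding the steps of an induction by
substitutions is familiar from Rauzy induction~\cite{Rauzy}, and following a sequence of
substitutions with a finite automaton is a standard device of language theory~\cite{GR}.
We rely on none of these results. Our only input is the classical
Theorem~\ref{thm:classical}, on which the definition of the normal form rests.

Section~\ref{sec:ideas} defines the automaton and reduces its correctness to two
statements, which are proved in Section~\ref{sec:proofs}. Sections~\ref{sec:size}
and~\ref{sec:variant} treat two side questions: the number of states, and a variant of
the normal form.

\section{Profiles Recognize the Normal Form: Key Ideas}
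\label{sec:ideas}

We fix $n\geq2$. The first two subsections recall the setting of~\cite{Juge}, and the
third describes the automaton.

\subsection{Braids, Laminations and Arcs}

Consider the points $p_0=-1<p_1<\cdots<p_n<1$ of the complex plane. They are called
\emph{punctures}, and $i$ is the \emph{rank} of $p_i$. The puncture $p_0$ is \emph{fixed}
and the others are \emph{mobile}. We also write $p_{n+1}=1$.

\begin{definition}[Lamination]
A \emph{lamination} $\calL$ consists of the punctures and of disjoint smooth simple closed
curves $\calL_0,\ldots,\calL_n$ that avoid them. The curve $\calL_i$ must enclose $p_0$
and exactly $i$ mobile punctures, meet $(-\infty,-1)$ exactly once, and avoid
$[1,+\infty)$.
\end{definition}

Two laminations are \emph{isotopic} if one can be deformed into the other through
laminations, the mobile punctures being free to move in $(-1,1)$. We always draw the
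curves transverse to the real axis, and call their real points \emph{crossings}.
A lamination is \emph{tight} if it has the fewest crossings in its isotopy class. In the
\emph{trivial} lamination $\bL$, the $i$-th curve is a circle with one crossing to the
left of $p_0$ and one in $(p_i,p_{i+1})$.

\begin{definition}[Arcs and bigons]
The crossings cut the curves into \emph{upper} and \emph{lower arcs}, so that each
crossing lies on one arc of each kind. An arc with endpoints $x<y$ is written
$\uparc{x}{y}$ or $\lowarc{x}{y}$. It \emph{starts} at $x$, \emph{ends} at $y$, and
\emph{covers} the points of the interval $(x,y)$. A \emph{bigon} is an arc that covers no
crossing.
\end{definition}

The group $B_n$ acts on the right on isotopy classes of laminations: a braid moves the
mobile punctures, which drag the curves along. The following facts are classical;
see~\cite{DDRW,DW,FGRRW}.

\begin{theorem}
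\label{thm:classical}
The map $\beta\mapsto\bL\cdot\beta$ is a bijection from $B_n$ to the set of isotopy
classes of laminations. A lamination is tight if and only if every bigon covers a
puncture. Two isotopic tight laminations are related by an isotopy that preserves the
real axis.
\end{theorem}

We may thus speak of \emph{the} tight lamination of a braid $\beta$. We write $\|\beta\|$
for its number of crossings. We shall use two elementary facts.

\begin{itemize}
\item[(F1)] Two arcs on the same side of the axis are nested or cover disjoint intervals,
so an innermost arc is a bigon. In particular, on each side, the arc that starts last is a
bigon. It also follows that a lamination is tight if and only if \emph{every arc} covers a
puncture.
\item[(F2)] The curves $\calL_i$ are nested, and each encloses one more puncture than the
previous one. Hence any two punctures are separated by a curve, and a bigon covers at most
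one puncture. Moreover, at most one bigon covers a given mobile puncture, since two would
form a curve that does not enclose $p_0$.
\end{itemize}

\subsection{The Relaxation Algorithm}

For $1\leq k<\ell\leq n$, the \emph{sliding braids}
\[
[k\curvearrowright\ell]=\sigma_k\sigma_{k+1}\cdots\sigma_{\ell-1}
\qquad\text{and}\qquad
[k\curvearrowbotright\ell]=\sigma_k^{-1}\sigma_{k+1}^{-1}\cdots\sigma_{\ell-1}^{-1}
\]
carry one puncture from rank $k$ to rank $\ell$, through the upper and the lower
half-plane respectively. These braids are pairwise distinct, as their permutations and
exponent sums show. They form our alphabet $\Sigma$. The trivial braid is denoted by
$\varepsilon$.

\begin{definition}[Relaxation step]
\label{dfn:step}
In the tight lamination of a braid $\gamma\neq\varepsilon$, let $q$ be the rightmost
mobile puncture covered by a bigon. Let $y<z$ be the endpoints of this bigon, and let
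$A_y$ and $A_z$ be the other arcs at $y$ and $z$. Select $A_z$ if it does not cover $p_0$,
and $A_y$ otherwise. Slide $q$ alongside the selected arc, without touching the curves,
until it returns to the real axis next to the other endpoint of that arc. The braid
performed by this motion is denoted by $\bR(\gamma)$. We also set
$\bR(\varepsilon)=\varepsilon$.
\end{definition}

\begin{lemma}
\label{lem:step}
For every $\gamma\neq\varepsilon$, the relaxation step is well defined, the braid
$\bR(\gamma)^{-1}$ belongs to $\Sigma$, and $\|\gamma\bR(\gamma)\|<\|\gamma\|$.
\end{lemma}

This lemma, proved in Section~\ref{sec:proofs}, justifies the next definition.

\begin{definition}[Relaxation normal form]
Let $\RNF(\varepsilon)$ be the empty word, and let
\[
\RNF(\gamma)=\RNF(\gamma\bR(\gamma))\cdot\bR(\gamma)^{-1}
\qquad\text{for }\gamma\neq\varepsilon,
\]
where the dot denotes concatenation. The words $\RNF(\gamma)\in\Sigma^*$ are called
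\emph{normal}.
\end{definition}

If a word $\bw\in\Sigma^*$ represents the braid $\beta$ and if $\lambda\in\Sigma$, the
definition gives
\begin{equation}
\label{eq:extension}
\bw\cdot\lambda\text{ is normal}
\quad\Longleftrightarrow\quad
\bw\text{ is normal and }\bR(\beta\lambda)=\lambda^{-1}.
\end{equation}

\subsection{Profiles and the Automaton}

We say that a real point lies in \emph{gap} $j$ if it is not a puncture and has exactly
$j$ punctures to its left. An arc that starts in gap $a$ and ends in gap $j$ thus covers
the punctures $p_a,\ldots,p_{j-1}$.

\begin{definition}[Types and profile]
The \emph{type} of a crossing $x$ is the following triple $(j,a,b)$. The entry $j$ is the
gap of $x$. If the upper arc at $x$ ends at $x$, then $a$ is the gap in which it starts;
if it starts at $x$, then $a=\infty$. The entry $b$ is defined in the same way from the
lower arc at $x$.

The \emph{profile} $S(\beta)$ of a braid $\beta$ is the set of types that occur in its
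tight lamination.
\end{definition}

Profiles are subsets of the finite set
$T=\{0,\ldots,n+1\}\times\{0,\ldots,n,\infty\}^2$. For instance,
\[
S(\varepsilon)=\{(0,\infty,\infty)\}\cup\{(j,0,0):1\leq j\leq n+1\}.
\]

\begin{definition}[Admissibility and substitution]
\label{dfn:substitution}
Let $\lambda=[k\curvearrowright\ell]$. A triple $(j,a,b)\in T$ is \emph{short} if
$a\leq k<j\leq\ell$, and \emph{long} if $a\leq k$ and $\ell<j$. The letter $\lambda$ is
\emph{admissible} for a set $S\subseteq T$ if:
\begin{itemize}
\item[(A1)] every triple of $S$ with $j\geq\ell+2$ is long;
\item[(A2)] no long triple of $S$ has $b=\infty$;
\item[(A3)] no triple of $S$ has $(j,b)=(k+1,k)$;
\item[(A4)] $S$ contains short triples, and those among them that minimize $j-a$ have
$a=k$ or $(j,a)=(k+1,0)$.
\end{itemize}
Write $i'=i-1$ if $k<i<\infty$, and $i'=i$ otherwise. The set $S\ast\lambda\subseteq T$ is
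obtained by applying to every triple of $S$ the substitution
\begin{equation}
\label{eq:substitution}
(j,a,b)\longmapsto
\begin{cases}
(j',\infty,b'),\ (\ell,j',\infty),\ (\ell+1,a,\ell) & \text{if $(j,a,b)$ is short},\\
(j,a,b') & \text{if $(j,a,b)$ is long},\\
(j',a',b') & \text{otherwise}.
\end{cases}
\end{equation}
For $\lambda=[k\curvearrowbotright\ell]$, the definitions are the same, with the last two
entries of all triples exchanged.
\end{definition}

For $\lambda=[k\curvearrowright\ell]$, let us also call an upper arc \emph{short} if it
covers $p_k$ but not $p_\ell$, and \emph{long} if it covers both. The crossings of short
(or long) type are exactly the points where the short (or long) arcs end. When $S$ is a
profile, (A3) says that no lower arc covers $p_k$ and no other puncture. Since short arcs
are nested, (A4) says that the innermost short arc exists, and either starts in gap $k$ or
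goes from gap $0$ to gap $k+1$.

\begin{proposition}
\label{pro:main}
Let $\beta\in B_n$ and $\lambda\in\Sigma$.
\begin{enumerate}
\item If $\bR(\beta\lambda)=\lambda^{-1}$, then $\lambda$ is admissible for $S(\beta)$.
\item If $\lambda$ is admissible for $S(\beta)$, then $\bR(\beta\lambda)=\lambda^{-1}$ and
$S(\beta\lambda)=S(\beta)\ast\lambda$.
\end{enumerate}
\end{proposition}

Jug\'e's theorem follows at once, with a new automaton.

\begin{theorem}
\label{thm:main}
The relaxation normal form is prefix-closed and regular. It is recognized by the
deterministic automaton over $\Sigma$ in which:
\begin{itemize}
\item the initial state is $S(\varepsilon)$;
\item a letter $\lambda$ can be read from a state $S$ if and only if it is admissible for
$S$, and it then leads to $S\ast\lambda$;
\item the states are the subsets of $T$ that can be reached in this way, and all of them
are accepting.
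\end{itemize}
\end{theorem}

\begin{proof}
Prefix-closure follows from~\eqref{eq:extension}. By~\eqref{eq:extension},
Proposition~\ref{pro:main} and induction on length, the automaton can read a word if and
only if the word is normal, and it then reaches the profile of the braid that the word
represents.
\end{proof}

The construction is effective, since $T$ is finite and Definition~\ref{dfn:substitution}
involves only triples of indices.

\begin{example}
Let $n=3$. We write $jab$ for $(j,a,b)$, and omit the types $0\infty\infty$, $100$ and
$400$, which are always present. Reading $\sigma_2=[2\curvearrowright3]$ twice gives
\[
\{200,\,300\}\longrightarrow\{200,\,2\infty0,\,32\infty,\,403\}\longrightarrow
\{200,\,2\infty0,\,2\infty\infty,\,32\infty,\,423,\,402\}.
\]
The letter $\sigma_1=[1\curvearrowright2]$ is admissible for the second set. It is not
admissible for the third, where $423$ violates (A1). Thus $\sigma_2\cdot\sigma_1$ is
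normal, and $\sigma_2\cdot\sigma_2\cdot\sigma_1$ is not.
\end{example}

\section{Profiles Recognize the Normal Form: Complete Proofs}
\label{sec:proofs}

Reflection in the real axis exchanges upper and lower arcs, the two kinds of letters, and
the last two entries of types. It commutes with the relaxation step. We may therefore
restrict ourselves to punctures that move through the upper half-plane.

Both proofs use Figure~\ref{fig:fingers}. It shows points
\begin{equation}
\label{eq:order}
u_r<\cdots<u_1<v_1<\cdots<v_r<y_r<\cdots<y_1<q<z_1<\cdots<z_r,
\end{equation}
and we call the union of the three arcs $\uparc{u_i}{z_i}$, $\lowarc{y_i}{z_i}$ and
$\uparc{v_i}{y_i}$ the $i$-th \emph{finger}. The first proof reads the figure from right
to left, and the second from left to right.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.48,every node/.style={font=\scriptsize}]
\draw (0,0) -- (14,0);
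\draw[gray,thick] (0.5,0) arc (180:0:6.5);
\draw[very thick] (2.5,0) arc (180:0:1);
\draw[very thick] (1.5,0) arc (180:0:2);
\draw[dashed,->] (3.5,0) arc (180:0:3.5);
\draw[fill=white] (3.5,0) circle (0.2);
\draw[fill=white] (7,0) circle (0.2);
\foreach \x/\lab in {1.5/u_2,2.5/u_1,3.5/p_k,4.5/v_1,5.5/v_2,7/p_{\ell},10.5/q}
  {\node at (\x,-0.7) {$\lab$};}
\node[font=\normalsize] at (1,6) {$\calL$};
\draw[<->,thick] (14.2,3) -- (15.8,3);
\begin{scope}[shift={(16,0)}]
\draw (0,0) -- (14,0);
\draw[gray,thick] (0.5,0) arc (180:0:6.5);
\draw[very thick] (2.5,0) arc (180:0:4.5) arc (360:180:1) arc (0:180:2.5);
\draw[very thick] (1.5,0) arc (180:0:5.5) arc (360:180:2) arc (0:180:1.5);
\foreach \x/\lab in {1.5/u_2,2.5/u_1,4.5/v_1,5.5/v_2,7/p_{\ell}}
  {\node at (\x,-0.7) {$\lab$};}
\foreach \x/\lab in {8.5/y_2,9.5/y_1,10.5/q,11.5/z_1,12.5/z_2}
  {\draw[dotted] (\x,0) -- (\x,-2.3); \node at (\x,-2.7) {$\lab$};}
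\draw[fill=white] (7,0) circle (0.2);
\draw[fill=white] (10.5,0) circle (0.2);
\node[font=\normalsize] at (1,6) {$\calM$};
\end{scope}
\end{tikzpicture}
\caption{Moving $p_k$ to $q$ turns the short arcs into fingers; here $r=2$.
All other arcs, such as the long arc drawn in gray, are unchanged.}
\label{fig:fingers}
\end{figure}

\subsection{Retracting the Fingers}

\begin{proof}[Proof of Lemma~\ref{lem:step} and of Proposition~\ref{pro:main}(1)]
Let $\calM$ be the tight lamination of a braid $\gamma\neq\varepsilon$.

\medskip\noindent\emph{Finding the fingers.}
Let $y_1$ be the last point at which an arc starts. By symmetry, we assume that a lower
arc $\lowarc{y_1}{z_1}$ starts there. By (F1) and (F2), it is a bigon and covers exactly
one puncture $q$. No bigon lies further to the right. The puncture $q$ is mobile:
otherwise all arcs would start in gap $0$, so each curve would have only two arcs, and
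$\calM$ would be trivial. Hence $q$ is the puncture of Definition~\ref{dfn:step}, and by
(F2) its bigon is unique.

Let $\lowarc{y_i}{z_i}$, for $1\leq i\leq r$, be the lower arcs that cover $q$ and no
other puncture, listed from the inside out. By tightness, their endpoints are the only
crossings in $[y_r,z_r]$. No upper arc starts at or after $y_r$. Indeed, the last one to
do so would be a bigon starting at some $y_i$; it would cover a puncture, necessarily $q$,
contrary to (F2). The upper arcs at $y_i$ and $z_i$ therefore have the form
$\uparc{v_i}{y_i}$ and $\uparc{u_i}{z_i}$, with $u_i,v_i<y_r$. As they are disjoint,
\eqref{eq:order} holds. Note that $v_1>p_0$, because $u_1$ and $v_1$ lie on the same
curve, which has only one crossing in gap $0$.

\medskip\noindent\emph{Performing the step.}
The relaxation step slides $q$ through the upper half-plane to a point $p$, where
\begin{equation}
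\label{eq:landing}
\text{$p$ is just to the right of $u_1$ if $u_1>p_0$, and just to the left of $v_1$
otherwise.}
\end{equation}
In both cases $p>p_0$, so the step is well defined. The arcs $\lowarc{y_i}{z_i}$ now cover
no puncture. We push them across the axis, from the inside out, which replaces the $i$-th
finger by a \emph{new} arc $\uparc{u_i}{v_i}$. All other arcs are unchanged, and we call
them \emph{old}. The resulting lamination $\calL$ represents $\beta=\gamma\bR(\gamma)$ and
has $2r$ fewer crossings than $\calM$.

Let $p_0,\ldots,p_n$ be the punctures of $\calL$, and define $k$ and $\ell$ by $p=p_k$ and
$p_\ell<q<p_{\ell+1}$. The arc $\uparc{v_r}{y_r}$ covered a puncture of $\calM$, so
$p_k<v_r<p_\ell$. The puncture has thus moved from rank $\ell$ to rank $k<\ell$, and
$\bR(\gamma)^{-1}$ is the letter $\lambda=[k\curvearrowright\ell]$. This proves
Lemma~\ref{lem:step}.

\medskip\noindent\emph{Checking admissibility.}
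The path from $q$ to $p_k$ met no curve, so an old upper arc covers $q$ if and only if it
covers $p_k$. An old lower arc covers a puncture of $\calM$ other than $q$, and a new arc
covers $p_k$. Hence every arc of $\calL$ covers a puncture, so $\calL$ is tight. The
statement on lower arcs also gives (A3).

Moreover, the short arcs of $\calL$ are exactly the new ones, so (A4) follows
from~\eqref{eq:landing}. The long arcs are exactly the upper arcs that cover $q$. Since
all arcs start to the left of $q$, the crossings of long type are exactly those to the
right of $q$, and no lower arc starts at one of them. This gives (A1) and (A2).

Every pair $(\beta,\lambda)$ with $\bR(\beta\lambda)=\lambda^{-1}$ arises in this way,
from $\gamma=\beta\lambda$. This proves Proposition~\ref{pro:main}(1).
\end{proof}

\subsection{Growing the Fingers}

\begin{proof}[Proof of Proposition~\ref{pro:main}(2)]
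Let $\calL$ be the tight lamination of $\beta$, with punctures $p_0,\ldots,p_n$ and with
its arcs drawn as semicircles. Let $\lambda=[k\curvearrowright\ell]$ be admissible for
$S(\beta)$.

\medskip\noindent\emph{Choosing the point $q$.}
No upper arc starts to the right of $p_\ell$: by tightness it would end in a gap
$j\geq\ell+2$, and it would not be long, contrary to (A1). Hence the upper arcs at the
crossings to the right of $p_\ell$ all cover $p_\ell$. They are nested, so the long ones
end last. By (A1), all those that end to the right of $p_{\ell+1}$ are long. We can
therefore choose $q\in(p_\ell,p_{\ell+1})$, off the curves, so that the crossings to the
right of $q$ are exactly those of long type. By (A2),
\begin{equation}
\label{eq:left}
\text{every arc of $\calL$ starts to the left of $q$.}
\end{equation}

\medskip\noindent\emph{Moving the puncture.}
The upper arcs that cover $q$ are the long ones, and these also cover $p_k$. So the upper
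semicircle from $p_k$ to $q$ meets each short arc once, and meets no other arc. Let
$\uparc{u_i}{v_i}$, for $1\leq i\leq r$, be the short arcs, listed from the inside out.
By (A4), we have $r\geq1$. We move $p_k$ to $q$ along the semicircle, pushing these arcs
ahead of it. They become fingers as in~\eqref{eq:order}, with all $y_i$ and $z_i$ close to
$q$. The resulting lamination $\calM$ represents $\beta\lambda$.

Each arc of a finger covers $p_\ell$ or $q$. Any other upper arc that covered $p_k$ is
long, and still covers $p_\ell$. Any other lower arc covers a puncture of $\calL$ other
than $p_k$, by (A3). Hence $\calM$ is tight.

By~\eqref{eq:left}, no arc of $\calM$ starts after $y_1$. So $\lowarc{y_1}{z_1}$ is the
rightmost bigon of $\calM$. It covers the mobile puncture $q$, which shows that
$\beta\lambda\neq\varepsilon$, and the relaxation step slides $q$ through the upper
half-plane to the point given by~\eqref{eq:landing}. By (A4), this point lies between
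$p_{k-1}$ and $p_{k+1}$. The puncture thus returns to rank $k$, and
$\bR(\beta\lambda)=\lambda^{-1}$.

\medskip\noindent\emph{Reading the types.}
A crossing in gap $i$ of $\calL$ lies in gap $i'$ of $\calM$ if it is to the left of $q$,
and in gap $i$ otherwise. By~\eqref{eq:left}, the first case applies to every point at
which an arc starts. Consider a crossing of $\calL$ of type $(j,a,b)$.
\begin{itemize}
\item If the type is short, the crossing is some $v_i$, and $a'=a$. The three crossings
$v_i$, $y_i$ and $z_i$ of $\calM$ have types $(j',\infty,b')$, $(\ell,j',\infty)$ and
$(\ell+1,a,\ell)$.
\item If the type is long, the crossing lies to the right of $q$, and $a'=a$. Its type
becomes $(j,a,b')$.
\item Otherwise, the crossing lies to the left of $q$, and its type becomes $(j',a',b')$.
This includes the points $u_i$, at which an upper arc still starts.
\end{itemize}
These are all the crossings of $\calM$, so $S(\beta\lambda)=S(\beta)\ast\lambda$.
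\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Profiles Fit in Linear Space}
\label{sec:size}

Jug\'e~\cite[Section~6]{Juge} shows that his automaton has at most $2^{20(n+1)}$ states,
and that any deterministic automaton for this language needs at least $2^{n/2-1}$.
Our automaton satisfies an upper bound of the same kind.

\begin{proposition}
The automaton of Theorem~\ref{thm:main} has at most $2^{16n+6}$ states.
\end{proposition}

\begin{proof}
Its states are the profiles of braids. Given a tight lamination, let $U$ be the family of
the intervals $\{a,\ldots,j-1\}$ such that some upper arc goes from gap $a$ to gap $j$.
These non-empty intervals are pairwise nested or disjoint. Hence they are among the $2n+1$
intervals given by the nodes of some ordered binary tree with leaves $0,\ldots,n$. There
are at most $4^n$ such trees, and so at most $2^{4n+1}$ families $U$. The same holds for
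the family $D$ defined by the lower arcs.

Fix $U$ and $D$, and let $d_j$ be the total number of their members with maximum $j-1$,
so that $\sum_j d_j\leq4n+2$. Read the crossings of gap $j$ from left to right; there is
at least one. No arc has both endpoints in this gap, and arcs do not meet. Hence the entry
$a$ runs in decreasing order, with repetitions, through the values prescribed by $U$, and
may then become $\infty$. The entry $b$ behaves in the same way with respect to $D$. So
the first type is known, and the type changes at most $d_j$ times, each time by advancing
$a$, $b$ or both. Padding with blanks, we encode these changes by a word of length $d_j$
on four letters. Altogether there are at most $(2^{4n+1})^2\,4^{4n+2}=2^{16n+6}$ profiles.
\end{proof}

\section{Changing the Sliding Rule}
\label{sec:variant}

In Section~\ref{sec:proofs}, the rule for selecting $A_y$ or $A_z$ was used only to pass
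between~\eqref{eq:landing} and (A4). Suppose that we always select $A_y$, which gives the
\emph{simple right normal form} of~\cite[Section~7]{Juge}. The puncture then always lands
just to the left of $v_1$, and the corresponding form of (A4) is that some short triple of
$S$ has $j=k+1$. With this one change, the proofs above show that this normal form is also
regular, with the same substitution~\eqref{eq:substitution} and the same bound on the
number of states.

\end{document}
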